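\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{coralpha}[theoremalpha]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\TopO}{\mathrm{Top/O}}
\newcommand{\lto}{\rightsquigarrow}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
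\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ent}{ent}

\begin{document}
\title[Rotation rank and Nielsen realization]{Rotation rank and Nielsen realization for free abelian groups on exotic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a homotopy $d$-sphere with $\eta\cdot\Sigma\neq0$, and let $G<\SL_d(\Z)$ be free abelian of rank $k$, where $d\ge 2k+2$ or $d\ge2000$. We show that $G$ lifts to the diffeomorphism group of $T^d\#\Sigma$ if and only if the rotation index vanishes on $G$. Bustamante and Tshishiku proved this for $k=2$ when $\eta\cdot\Sigma$ is not divisible by $2$. We also solve the problem for a second class of spheres, for which the obstruction comes from the Hopf class $\nu$ and is not seen by the mapping class group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rotation rank}

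Our results are stated in terms of one integer attached to an abelian group of matrices. Bustamante and Tshishiku \cite{BT} associate to commuting $A,B\in\SL_d(\R)$ their \emph{rotation index}
\[
\rho(A,B)=\sum_{\lambda,\mu<0}\dim\big[E_\lambda(A)\cap E_\mu(B)\big]\pmod 2,
\]
where $E_\lambda$ denotes a generalized eigenspace. On a group $G\cong\Z^k$ of such matrices, $\rho$ is an alternating bilinear form (Lemma \ref{lem:signs}), so it descends to a form of even rank $2m$ on $G/2G$. We call $m=m(G)$ the \emph{rotation rank} of $G$. The same definition applies to a homomorphism $\phi:\Z^k\to\SL_d(\R)$.

Throughout, $d\ge7$ and $\Theta_d$ is the group of homotopy $d$-spheres \cite{KM}. The stable stems act on these groups by the Milnor--Munkres--Novikov pairing $\pi_j^s\times\Theta_d\to\Theta_{d+j}$, $j<d-1$. Under the isomorphism $\Theta_d\cong\pi_d(\TopO)$ the pairing is composition, and the Kervaire--Milnor map $\Theta_d\to\coker(J)_d$ carries it to the product of stable stems; see \cite{Bredon} and \cite[\S1.3.2]{BKKT}. We write $\eta\in\pi_1^s$ and $\nu\in\pi_3^s$ for generators of the $2$-primary parts.

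\subsection{Nielsen realization in higher rank}

For $\Sigma\in\Theta_d$, the action on first homology gives homomorphisms
\[
\Diff^+(T^d\#\Sigma)\to\Mod(T^d\#\Sigma):=\pi_0\Diff^+(T^d\#\Sigma)\to\SL_d(\Z).
\]
A subgroup $G<\SL_d(\Z)$ is \emph{realizable} on $T^d\#\Sigma$ if the composite has a section over $G$. The main result of \cite{BT}, Theorem D there, treats $G\cong\Z^2$ under the hypothesis that $\eta\cdot\Sigma$ is not divisible by $2$. It says that $G$ is then realizable exactly when its generators have rotation index $0$.

We weaken the hypothesis on $\Sigma$ and allow groups of any rank $k$, subject to the condition
\begin{equation}\label{star}\tag{$*$}
d\ge 2k+2\qquad\text{or}\qquad d\ge2000.
\end{equation}

\begin{theoremalpha}\label{thm:A}
Let $\Sigma\in\Theta_d$ satisfy $\eta\cdot\Sigma\neq0$, and let $G<\SL_d(\Z)$ be free abelian of rank $k$. Assume \eqref{star}. The following are equivalent.
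\begin{enumerate}
\item[(i)] $G$ is realizable on $T^d\#\Sigma$.
\item[(ii)] $G$ lifts to $\Mod(T^d\#\Sigma)$.
\item[(iii)] $\rho(A,B)=0$ for all $A,B\in G$.
\end{enumerate}
The implications \textup{(i)$\Rightarrow$(ii)$\Rightarrow$(iii)} hold without \eqref{star}.
\end{theoremalpha}

Condition \eqref{star} is automatic for $k=2$, so Theorem \ref{thm:A} contains \cite[Thm.\ D]{BT}. Spheres with $\eta\cdot\Sigma\ne0$ exist in infinitely many dimensions \cite[\S1.3]{BKKT}, and in all but finitely many of these the theorem covers every free abelian subgroup of $\SL_d(\Z)$. It also shows that the smallest index of a realizable subgroup of $G$ is $2^{m(G)}$. The next example shows that the theorem is new even for $k=2$.

\begin{ex}\label{ex:17}
In $\pi_{18}^s$ one has $\eta^2\eta^*=4\nu^*\neq0$ \cite[Ch.\ XIV]{Toda}. The map $\Theta_{17}\to\coker(J)_{17}$ is onto and $\Theta_{18}\cong\coker(J)_{18}=\pi_{18}^s$. So if $\Sigma\in\Theta_{17}$ maps to $\eta\eta^*$, then $\eta\cdot\Sigma$ is nonzero and divisible by $2$.
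\end{ex}

\begin{rmk}\label{rmk:BKKT}
Theorem A of \cite{BKKT} asserts that $\Mod(T^d\#\Sigma)\to\SL_d(\Z)$ splits if and only if $\eta\cdot\Sigma$ is divisible by $2$. For the sphere of Example \ref{ex:17} this conflicts with (ii)$\Rightarrow$(iii) above. We show in Corollary \ref{cor:mod} that the correct criterion is $\eta\cdot\Sigma=0$. The two criteria differ only when $\eta\cdot\Sigma$ is nonzero and divisible by $2$, a case that \cite{BT} does not rely on. We do not use Theorem A of \cite{BKKT} or the companion Theorem D.
\end{rmk}

\subsection{Arbitrary homotopy spheres}

Behind Theorem \ref{thm:A} are a construction and an obstruction that apply to every $\Sigma$. Let $X$ be the connective spectrum of the infinite loop space $\TopO$ \cite{BV}, and regard $\Sigma$ as a map $S^d\to X$. Let $C\eta=S^0\cup_\eta e^2$.

\begin{theoremalpha}\label{thm:B}
Let $\Sigma\in\Theta_d$, and let $G<\SL_d(\Z)$ be free abelian of rank $k$ and rotation rank $m$.
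\begin{enumerate}
\item[(i)] If \eqref{star} holds and $\Sigma$ is divisible by $2^m$, then $G$ is realizable on $T^d\#\Sigma$.
\item[(ii)] If $G$ is realizable on $T^d\#\Sigma$, then $\Sigma:S^d\to X$ extends over $S^d\wedge(C\eta)^{\wedge m}$.
\end{enumerate}
\end{theoremalpha}

For instance, if $\Sigma$ has odd order, then every $G$ satisfying \eqref{star} is realizable. The two halves of Theorem \ref{thm:B} give a complete answer for a second class of spheres, all of which have $\eta\cdot\Sigma=0$.

\begin{theoremalpha}\label{thm:C}
Let $\Sigma\in\Theta_d$ be divisible by $2$, and suppose that $\nu\cdot\Sigma\notin\eta\cdot\Theta_{d+2}$. A free abelian group $G<\SL_d(\Z)$ satisfying \eqref{star} is realizable on $T^d\#\Sigma$ if and only if $m(G)\le1$.
\end{theoremalpha}

\begin{ex}\label{ex:20}
Let $\Sigma_0\in\Theta_{20}\cong\pi_{20}^s$ correspond to $\bar\kappa$. The $2$-primary part of $\pi_{23}^s$ is $\Z/16\oplus\Z/8\oplus\Z/2$, and $\nu\bar\kappa$ generates the summand $\Z/8$; see the list in \cite[\S1]{HM}. The $2$-primary image of $J$ is cyclic of order $16$, so it does not contain $4\nu\bar\kappa$. Hence $\Sigma=2\Sigma_0$ has $2\nu\cdot\Sigma\neq0$. As $\eta\cdot\Theta_{22}$ is killed by $2$, Theorem \ref{thm:C} applies to $\Sigma$.
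\end{ex}

\subsection{Homotopy Anosov actions}

By work of Rodriguez Hertz and Wang \cite{RHW}, a linear Anosov action without rank-one factor is not the linearization of an Anosov action on an exotic torus. Theorem C of \cite{BT} gives actions of $\Z^2$ that are not the linearization of any smooth action on $T^d\#\Sigma$, again when $\eta\cdot\Sigma$ is not divisible by $2$. We obtain more such examples, including some that neither the mapping class group nor the subgroups of smaller rank can detect.

\begin{coralpha}\label{cor:D}
If $\eta\cdot\Sigma\neq0$, then some linear Anosov action of $\Z^2$ on $T^d$ without rank-one factor is not realizable on $T^d\#\Sigma$.

If $\Sigma$ is as in Theorem \ref{thm:C} and $d\ge12$, then some linear Anosov action of $\Z^4$ on $T^d$ without rank-one factor is not realizable on $T^d\#\Sigma$, although it lifts to $\Mod(T^d\#\Sigma)$ and each of its subgroups of rank at most $3$ is realizable.
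\end{coralpha}

\begin{rmk}
Two questions remain open. We do not know whether \eqref{star} can be removed; Remark \ref{rmk:star} describes the groups for which we need it. We also do not close the gap between the two parts of Theorem \ref{thm:B} for all $\Sigma$. For $G\cong\Z^2$ the undecided case is that $m(G)=1$, $\eta\cdot\Sigma=0$, and $\Sigma$ is not divisible by $2$.
\end{rmk}

\subsection*{Proof techniques}
The obstruction comes from smoothing theory on the total space of the $T^d\#\Sigma$-bundle defined by an action. It uses a fiberwise form of the stable splitting of the top cell of $T^d$; such splittings are applied to finite group actions in \cite{BT2}.

For the construction we follow \cite{BT} in changing the linear action near the origin until it is trivial on a ball, where $\Sigma$ can be inserted. In \cite{BT} this is done along a path in $\Hom(\Z^2,\SL_d(\R))$ that ends at the trivial representation. In higher rank there may be no such path, even if $\rho$ vanishes. An example is the sum of the seven nontrivial sign characters of $\Z^3$, which underlies the exotic commuting triple in $\mathrm{Spin}(7)$ (see \cite{BFM}). The three generators act by $-1$ together on exactly one line, and the parity of the dimension of the joint negative generalized eigenspace is locally constant. So we deform through nonlinear actions. We first make the action free on an invariant open set, one generator at a time. We then find an invariant torus on which the group acts by translations, and slow these translations to a stop. When $d$ is too small for general position, an argument with binary codes lowers the rank by one.

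\subsection*{Section Outline}
Section \ref{sec:rank} relates the rotation rank to flat bundles. The two parts of Theorem \ref{thm:B} are proved in Sections \ref{sec:obstruction} and \ref{sec:lifts}. The remaining results are deduced in Section \ref{sec:deduce}.

\section{The rotation rank}\label{sec:rank}

Let $G=\Z^k$ and $\phi:G\to\SL_d(\R)$, and abbreviate $\rho(\phi(g),\phi(h))$ to $\rho(g,h)$. A \emph{character} is a homomorphism $\chi:G\to\F_2$, and $\R_\chi$ is the line on which $g$ acts by $(-1)^{\chi(g)}$.

\begin{lem}\label{lem:signs}
There is a smooth path of homomorphisms $\phi_t:G\to\GL_d(\R)$ with $\phi_0=\phi$ such that $\phi_1$ is isomorphic to $V=\R_{\chi_1}\oplus\dots\oplus\R_{\chi_d}$, where
\[
\sum_i\chi_i=0\qquad\text{and}\qquad\rho(g,h)=\sum_i\chi_i(g)\chi_i(h).
\]
In particular $\rho$ is bilinear and alternating on $G$.
\end{lem}

\begin{proof}
The algebra $\mathcal A$ generated by $\phi(G)$ is commutative and finite dimensional. It is therefore a product of local algebras $\mathcal A e_j$, with idempotents $e_j$ and residue fields $\R$ or $\C$. Put $\epsilon(g)=\sum_j\pm e_j$, where the sign is that of $\phi(g)$ in the $j$th residue field if this field is $\R$, and is $+$ otherwise. Then $\epsilon$ is a homomorphism, and $\epsilon(g)\phi(g)$ lies in the identity component $\exp(\mathcal A)$ of $\mathcal A^\times$. As $G$ is free abelian, $\phi(g)=\epsilon(g)\exp L(g)$ for an additive map $L:G\to\mathcal A$. Take $\phi_t(g)=\epsilon(g)\exp((1-t)L(g))$. The commuting involutions $\epsilon(g)$ can be diagonalized together, and they have determinant $1$.

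If the $j$th residue field is $\R$, then $\phi(g)$ has a single eigenvalue on $e_j\R^d$, and $\epsilon(g)$ acts there by its sign. If it is $\C$, then $e_j\R^d$ has even dimension and the eigenvalues of $\phi(g)$ on it are $\lambda,\bar\lambda$ for a single $\lambda\in\C$. Such a summand contributes either $0$ or its whole dimension to $\rho(g,h)$. The formula for $\rho$ follows, and $\rho(g,g)=\sum_i\chi_i(g)=0$.
\end{proof}

Let $V_\phi=\R^k\times_G\R^d$ be the flat bundle over $T^k$ defined by $\phi$. Let $g_1,\dots,g_k$ be the standard basis of $G$, and let $1+\xi_i\in KO(T^k)$ be the class of the M\"obius bundle on the $i$th circle. Flat bundles over tori were studied in this way by Adem, Cohen and Cohen \cite[\S3]{ACC}. We need the following formula.

\begin{lem}\label{lem:KO}
In $KO(T^k)$ we have $[V_\phi]-d=\sum_{i<j}\rho(g_i,g_j)\,\xi_i\xi_j$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:signs}, $V_\phi$ is the sum of the line bundles of $\chi_1,\dots,\chi_d$. We have $2\xi_i=0$. A product of three distinct $\xi_i$ vanishes, since it is pulled back from $\widetilde{KO}(S^3)=0$. So the line bundle of a character $\chi$ has class
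\[
\prod_i\big(1+\chi(g_i)\xi_i\big)=1+\sum_i\chi(g_i)\xi_i+\sum_{i<j}\chi(g_i)\chi(g_j)\xi_i\xi_j.
\]
Now sum over $\chi_1,\dots,\chi_d$.
\end{proof}

\section{Obstruction to lifting (Proof of Theorem \ref{thm:B}(ii))}\label{sec:obstruction}

We use two classical results.

\emph{Rigidity of tori} \cite[Essay V, App.\ C]{KS}. For $d+j\ge5$, a homotopy equivalence from a compact manifold to $T^d\times D^j$ that restricts to a homeomorphism of boundaries is homotopic rel boundary to a homeomorphism.

\emph{Smoothing theory} \cite[Essay IV]{KS}. For a smooth manifold $W$ without boundary of dimension at least $5$, concordance classes of smooth structures on $W$ correspond to elements of $[W,\TopO]$. The correspondence is compatible with restriction to open sets and with products with $\R^j$. The standard homeomorphism $h_0:T^d\#\Sigma\to T^d$ has class $\Sigma\circ c$, where $c:T^d\to S^d$ has degree one.

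\begin{prop}\label{prop:thom}
Let $E\to T^k$ be a smooth bundle with fiber $T^d\#\Sigma$ whose monodromy on first homology is $\phi:\Z^k\to\SL_d(\Z)$. Then $\Sigma:S^d\to X$ extends over the suspension spectrum of the Thom space $\Th(V_\phi)$, of which $S^d$ is the bottom cell.
\end{prop}

\begin{proof}
The affine group $T^d\rtimes\GL_d(\Z)$ is weakly equivalent to the monoid of homotopy equivalences of $T^d$. Hence there are a smooth $T^d$-bundle $p:E_0\to T^k$ with affine structure group and a fiber homotopy equivalence $h:E\to E_0$. After trivializing both bundles over a disc $D\subset T^k$, we may assume that $h=h_0\times\mathrm{id}$ over $D$. The derivative of an affine map is its linear part, so the vertical tangent bundle of $E_0$ is $p^*V_\phi$.

Triangulate $T^k$ with $D$ as a subcomplex. We treat the simplices $\sigma$ outside $D$ in order of increasing dimension. By rigidity, $h:E|_\sigma\to E_0|_\sigma\cong T^d\times\sigma$ is homotopic rel boundary to a homeomorphism. We extend this homotopy so that it respects the preimages of all simplices. At the end $h$ is a homeomorphism that still equals $h_0\times\mathrm{id}$ over $D$. It determines a map of spectra $x:(E_0)_+\to X$ whose restriction to a fiber over the interior of $D$ is $\Sigma\circ c$.

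Embed $E_0$ fiberwise in $T^k\times\R^n$, with normal bundle $\zeta$. In the total space of $V_\phi\oplus\R^n$ its normal bundle is $p^*V_\phi\oplus\zeta$, which is trivial. The Pontryagin--Thom collapse is therefore a stable map
\[
\tau:\Th(V_\phi)\to(E_0)_+.
\]
On the bottom cell it restricts to a stable map $S^d\to T^d_+$ that represents a fundamental class, so its composite with $c$ has degree $\pm1$. Thus $\pm x\circ\tau$ extends $\Sigma$.
\end{proof}

\begin{prop}\label{prop:Ceta}
In the situation of Proposition \ref{prop:thom}, let $m$ be the rotation rank of $\phi$. Then $\Sigma$ extends over $S^d\wedge(C\eta)^{\wedge m}$.
\end{prop}

\begin{proof}
Pull $E$ back along a homomorphism $\Z^{2m}\to\Z^k$ under which $\rho$ becomes the standard symplectic form. By Lemma \ref{lem:KO} we may then assume that
\[
[V_\phi]-d=\xi_1\xi_2+\dots+\xi_{2m-1}\xi_{2m}.
\]
So $\Th(V_\phi)$ is stably $S^d\wedge Y^{\wedge m}$, where $Y$ is the Thom spectrum of the virtual bundle $\xi_1\xi_2$ on $T^2$. This virtual bundle has $w_1=0$ and $w_2\neq0$. By the Thom isomorphism, $Y$ is obtained from $S^0\vee S^1\vee S^1$ by attaching a $2$-cell with degree $0$ on both circles. Since $\Sq^2$ is nonzero on the Thom class, the remaining component of the attaching map is $\eta$. Hence the inclusion of the bottom cell extends to a map $C\eta\to Y$. Take the $m$th smash power of this map and apply Proposition \ref{prop:thom}.
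\end{proof}

An action of $G$ on $T^d\#\Sigma$ defines the bundle $\R^k\times_G(T^d\#\Sigma)\to T^k$, so Theorem \ref{thm:B}(ii) follows. \qed

\medskip
An extension over $S^d\wedge C\eta$ exists if and only if $\eta\cdot\Sigma=0$. The next case is as follows.

\begin{lem}\label{lem:nu}
If $\Sigma$ extends over $S^d\wedge C\eta\wedge C\eta$, then $\nu\cdot\Sigma\in\eta\cdot\Theta_{d+2}$.
\end{lem}

\begin{proof}
The $2$-skeleton of $C\eta\wedge C\eta$ is $S^0\cup_\eta e^2\cup_\eta e^2\simeq C\eta\vee S^2$. The map $\pi_3^s\to\pi_3(C\eta)$ is onto, because $\eta:\pi_1^s\to\pi_2^s$ is injective. So the $4$-cell is attached by $(\alpha,b\eta)$ for some $\alpha\in\pi_3^s$ and $b\in\{0,1\}$. By the Cartan formula $\Sq^4$ is nonzero on the bottom class. Hence $\alpha$ has odd Hopf invariant, and some odd multiple of $\alpha$ equals $\nu$. If $\Sigma'\in\Theta_{d+2}$ is the restriction of the extension to $S^d\wedge S^2$, then $\alpha\cdot\Sigma+b\eta\cdot\Sigma'=0$. The lemma follows.
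\end{proof}

\section{Constructing lifts (Proof of Theorem \ref{thm:B}(i))}\label{sec:lifts}

Let $G\cong\Z^k$ be a subgroup of $\SL_d(\Z)$ with rotation rank $m$, and let $\phi$ be its inclusion. Let $H<G$ be the preimage of a maximal isotropic subspace of $G/2G$. Then $H$ has index $2^m$, and $\rho$ vanishes on $H$.

\begin{thm}\label{thm:ball}
Assume \eqref{star}. There are a smooth action of $G$ on $T^d$ that induces $\phi$ on first homology and a closed ball $B\subset T^d$ such that $H$ acts as the identity on $B$ and the $2^m$ translates of $B$ are disjoint.
\end{thm}

This implies Theorem \ref{thm:B}(i). Indeed, write $\Sigma=2^m\Sigma'$, form the connected sum with $\Sigma'$ inside $B$, and transport it to the translates of $B$. The action preserves orientation, so we obtain an action on $T^d\#\Sigma$ that induces $\phi$. The rest of this section proves Theorem \ref{thm:ball}.

\subsection{Reduction to sign matrices}

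Let $\phi_t$ and $V$ be as in Lemma \ref{lem:signs}. The first step is the blow-up argument of \cite[\S3.2]{BT}. To glue smoothly we use a familiar family of $\GL_d(\R)$-actions on $S^{d-1}\times\R$; compare \cite{FM}.

\begin{lem}\label{lem:blowup}
There is a smooth action of $G$ on $T^d$ that induces $\phi$ on first homology and has an invariant open ball equivariantly diffeomorphic to $V$.
\end{lem}

\begin{proof}
Choose linear coordinates in which $\phi_1$ is diagonal, scaled so that the ball of radius $3$ about the origin embeds in $T^d$. Let $(v,r)$ be polar coordinates, and let $B_1$ be the closed unit ball. Choose a smooth function $\beta\ge0$ on $(0,\infty)$ that vanishes exactly on $(0,1]$ and equals $1$ on $[2,\infty)$. Let $\psi_s$ be the flow of $\beta(r)r\,\partial_r$. The formula
\[
F_A(v,r)=\big(Av/|Av|,\ \psi_{\log|Av|}(r)\big)
\]
defines a smooth action of $\GL_d(\R)$ on $\R^d\setminus0$.

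There is a diffeomorphism $(1,\infty)\to(0,\infty)$, equal to the identity on $[2,\infty)$, that conjugates $\psi_s$ to multiplication by $e^s$. Applied radially, it gives a diffeomorphism $T^d\setminus B_1\to T^d\setminus0$, along which we pull back the linear action of $G$. Near $\partial B_1$, each $g$ now acts by $F_{\phi(g)}$. Extend the action over $B_1$ by
\[
g\cdot(v,r)=\big(\phi_{t(r)}(g)v/|\phi_{t(r)}(g)v|,\ r\big),
\]
where $t(r)=0$ near $r=1$ and $t(r)=1$ for $r\le\frac12$. This agrees with $F_{\phi(g)}$ just inside $\partial B_1$ and with $\phi_1(g)$ for $r\le\frac12$, so the action is smooth.
\end{proof}

\subsection{Twisting}

In this subsection and the next two, $G$ may be any free abelian group of finite rank. A \emph{$G$-manifold} is a smooth manifold without boundary, not necessarily connected, on which $G$ acts smoothly through a finite quotient. Euclidean spaces $\R^n$ carry the trivial action.

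Suppose that a compact torus $T$ acts smoothly on a $G$-manifold $M$ and commutes with $G$. Let $\theta:G\to\mathrm{Lie}(T)$ be a homomorphism with $\exp\theta(G)$ finite. The \emph{twist} $M^\theta$ is the manifold $M$ with the action $p\mapsto\exp(\theta(g))\,gp$. We write
\[
M\lto M'
\]
if $M'$ is obtained from $M$, up to equivariant diffeomorphism, by finitely many twists and restrictions to invariant open subsets. The purpose of the definition is that twists can be cut off.

\begin{lem}\label{lem:cutoff}
Suppose that $M\lto M'$ and that $K\subset M'$ is compact. Then the action on $M$ can be changed inside a compact invariant set $L$ to a smooth action for which an invariant neighborhood of $K$ in $M'$ embeds equivariantly in $L$.
\end{lem}

\begin{proof}
We induct on the number of steps, the case of no steps being clear. Let the first step lead from $M$ to $M_1$, and suppose that the action on $M_1$ has been changed as required inside $L_1$. If $M_1$ is an open subset of $M$, extend by the original action.

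Suppose that $M_1=M^\theta$. The images of $G$ and $T$ generate a compact group. Choose a compactly supported smooth function $\beta$, invariant under this group, that equals $1$ near $L_1$. By invariance, $p\mapsto\exp(\beta(p)\theta(g))\,gp$ is a smooth action of $G$. It agrees with that of $M$ outside the support of $\beta$ and with that of $M^\theta$ near $L_1$. Replace it on $L_1$ by the changed action.
\end{proof}

A \emph{section} of $M$ is a continuous equivariant map $G\otimes\R\to M$, where $G$ acts on $G\otimes\R$ by translation. Equivalently, it is a section of the bundle
\[
E(M)=(G\otimes\R)\times_GM\to(G\otimes\R)/G.
\]
We call $M$ \emph{stably parallel} if the vertical tangent bundle of $E(M)$ is stably trivial. Both properties pass to subgroups of $G$.

\begin{lem}\label{lem:formal}
Suppose that $M\lto M'$ as $G$-manifolds.
\begin{enumerate}
\item[(a)] $P\times M\lto P\times M'$ for every $G$-manifold $P$.
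\item[(b)] $M\lto M'$ as $G'$-manifolds for every homomorphism $G'\to G$.
\item[(c)] $G'\times_GM\lto G'\times_GM'$ if $G$ has finite index in a free abelian group $G'$.
\item[(d)] If $M$ is stably parallel, then so is $M'$.
\end{enumerate}
\end{lem}

\begin{proof}
All four statements are clear for restrictions, and (a) and (b) are clear for twists. Extend $\theta$ linearly to $G\otimes\R$. For (c), the torus $T$ acts on $G'\times_GM$ through the second factor. The twist of this $G'$-manifold by $\theta$ maps equivariantly to $G'/G$ with fiber $M^\theta$, so it is $G'\times_GM^\theta$. For (d), the map $(x,p)\mapsto(x,\exp(\theta(x))p)$ induces an isomorphism of smooth bundles $E(M)\cong E(M^\theta)$.
\end{proof}

\begin{lem}\label{lem:induce}
If $2G\le H\le G$, then $Y\times\R^2\lto G\times_H(Y\times\R^2)$ for every $G$-manifold $Y$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:formal}(c) and induction we may assume that $H$ has index $2$. Lift $G\to G/H=\Z/2$ to a homomorphism $n:G\to\Z$. Twist by letting $g$ rotate $\R^2$ through the angle $\pi n(g)$, and remove $Y\times(\R\times0)$. The two remaining half-planes are exchanged by $G/H$ and fixed pointwise by $H$.
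\end{proof}

\begin{lem}\label{lem:sphere}
If $W=\bigoplus_{i\in I}\R_{\chi_i}$ and the family $(\chi_i)_{i\in I}$ is linearly dependent, then the unit sphere $S(W)$ has a section.
\end{lem}

\begin{proof}
The $\chi_i$ span a space of dimension $n<|I|$. Lifting a basis of this space gives a homomorphism $G\to\Z^n$ through which all the $\chi_i$ factor. So $E(W)$ is pulled back from a vector bundle of rank greater than $n$ over $T^n$, which has a nowhere vanishing section.
\end{proof}

\subsection{Making the action trivial}

By a \emph{Nash $G$-manifold} we mean a compact, invariant, semialgebraic $C^\infty$ submanifold of a sum of lines $\R_\chi$. It has \emph{rank at most $r$} if these characters span a space of dimension at most $r$. Put $\T^r=\R^r/2\Z^r$. The group $Q=\Z^r/2\Z^r$ acts freely on $\T^r$, and a section of a Nash $\Z^r$-manifold $N$ is the same as a $Q$-equivariant map $\T^r\to N$.

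\begin{lem}\label{lem:hypersurface}
Let $N$ be a Nash $\Z^r$-manifold of dimension $n\ge2r+1$ that has a section. Then $N$ has an invariant open subset equivariantly diffeomorphic to $Z\times\R$, where $Z$ is a Nash $\Z^r$-manifold that has a section.
\end{lem}

\begin{proof}
The facts about semialgebraic sets used here can be found in \cite[Chs.\ 2 and 9]{BCR}. View $\T^r$ as $(S^1)^r\subset\C^r$, with $Q$ acting by signs. Approximate the section by a polynomial map to the ambient representation, average over $Q$, and compose with the nearest point retraction onto $N$. This gives a semialgebraic section $s$.

The Zariski closure $K$ of $s(\T^r)$ is invariant and has dimension at most $r$. Choose a polynomial $f\ge0$ with zero set $K$. After averaging, $f$ is invariant. The function $f|_N$ has finitely many critical values, so we can choose $c>0$ such that none lies in $(0,c]$. Put $Z=N\cap f^{-1}(c)$. The gradient flow of $f|_N$ gives an equivariant diffeomorphism
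\[
N\cap f^{-1}(0,c)\cong Z\times\R.
\]

Now regard $s$ as a section of the bundle $\T^r\times_QN\to\T^r/Q$. The subset $\T^r\times_Q(K\cap N)$ is a countable union of submanifolds of codimension at least $n-r>r$. By transversality, an arbitrarily small perturbation $s'$ of $s$ misses it. Then $0<f\circ s'<c$, and projecting $s'$ to $Z$ gives a section of $Z$.
\end{proof}

\begin{prop}\label{prop:trivial}
Let $N$ be a Nash $G$-manifold of rank at most $r$ and dimension $d-1\ge2r+1$. If $N$ has a section and $N\times\R$ is stably parallel, then $N\times\R\lto\R^d$.
\end{prop}

\begin{proof}
We may take $r$ to be the dimension of the span of the characters. Then $G=\Z^r\oplus G_1$ with $G_1$ acting trivially, and by Lemma \ref{lem:formal}(b) we may assume that $G=\Z^r$.

We construct Nash $G$-manifolds $N=N_0,N_1,\dots,N_r$, each with a section, such that $N_{j-1}\times\R\lto N_j\times\R$. By Lemma \ref{lem:hypersurface}, $N_{j-1}\times\R$ has an invariant open subset $Z_j\times\R^2$, where $Z_j\subset N_{j-1}$ has a section $s_j$. Twist by letting the $j$th generator rotate $\R^2$ through $\pi$, the other generators being unchanged, and remove $Z_j\times0$. The result is $N_j\times\R$ with
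\[
N_j=Z_j\times S^1_j.
\]
Here $S^1_j$ is the circle on which the $j$th generator acts by $-1$ and the others act trivially. The map $x\mapsto(s_j(x),e^{\pi ix_j})$ is a section of $N_j$.

Put $M=N_r\times\R$. Since $N_r\subset N\times S^1_1\times\dots\times S^1_r$, the group $Q$ acts freely on $M$. A section $\T^r\to M$ descends to a map from $\T^r/Q$ to the $d$-manifold $M/Q$. As $d>2r$, we may assume after a homotopy that this map is a smooth embedding. It pulls $T(M/Q)$ back to the restriction of the vertical tangent bundle of $E(M)$ to the section, which is stably trivial by Lemma \ref{lem:formal}(d). The normal bundle of the embedding is therefore stably trivial. Its rank is $d-r>r$, so it is trivial.

The preimage in $M$ of a tubular neighborhood is thus $\T^r\times\R^{d-r}$, with $G$ acting by translation on the first factor. Twisting by the opposite translations makes the action trivial. Finally, restrict to an open ball.
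\end{proof}

\subsection{Lowering the rank}

The next two lemmas are needed only when $d<2k+2$. The first is a way of exchanging characters that no path of linear representations provides in general.

\begin{lem}\label{lem:exchange}
For any characters $x,y,z$ of $G$,
\[
\R_x\oplus\R_y\oplus\R_z\oplus\R^3\ \lto\ \R_{x+y+z}\oplus\R_{x+y}\oplus\R_{x+z}\oplus\R_{y+z}\oplus\R^2.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:formal}(b) we may assume that $G=\Z^3$, with basis $g_x,g_y,g_z$ dual to $x,y,z$. Restrict from $\R^3$ to an open subset $\T^2\times\R$. Twist so that $g_x$ and $g_y$ translate $\T^2$ by $(1,0)$ and $(0,1)$. We obtain the $G$-vector bundle
\[
\T^2\times(\R\oplus\R_x\oplus\R_y\oplus\R_z)\to\T^2.
\]
A $G$-vector bundle over this $\T^2$ on which $2G$ acts trivially amounts to a pair $(E^+,E^-)$ of vector bundles over $\R^2/\Z^2$, namely the eigenbundles of $g_z$. In our case the pair is $(1\oplus L_x\oplus L_y,\,1)$, where $L_\chi$ is the line bundle with $w_1=\chi$.

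Let $R$ be an oriented plane bundle over $\R^2/\Z^2$ with odd Euler number. Bundles of rank $3$ over a surface are classified by $w_1$ and $w_2$, and $x^2=y^2=0$ in the cohomology of the torus. Hence
\[
1\oplus L_x\oplus L_y\cong L_{x+y}\oplus R,\qquad R\oplus1\cong L_x\oplus L_y\oplus L_{x+y}.
\]
By the first isomorphism, rotation of $R$ is a circle action that commutes with $G$. Twist $g_z$ by the rotation through $\pi$. This replaces $(L_{x+y}\oplus R,\,1)$ by $(L_{x+y},\,R\oplus1)$. By the second isomorphism, the new $G$-manifold is
\[
\T^2\times(\R_{x+y}\oplus\R_{x+z}\oplus\R_{y+z}\oplus\R_{x+y+z}).
\]
Twist by translations of this product to make the action on $\T^2$ trivial, and restrict to a disc in $\T^2$.
\end{proof}

The second lemma is an application of the sphere packing bound. Orthogonality refers to the dot product on $\F_2^d$, and $|u|$ is the size of the support of $u$.

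\begin{lem}\label{lem:code}
Let $d\ge2000$, and let $\cC\subset\F_2^d$ be a subspace of dimension $r$ with $\cC\subset\cC^\perp$ and $2r\ge d-1$. Then there are nonzero vectors $u\in\cC$ and $v_1,v_2,v_3\in\cC^\perp$ whose supports partition $\{1,\dots,d\}$.
\end{lem}

\begin{proof}
Suppose that a subspace of $\F_2^n$ has codimension at most $c$ and that $\binom nt>2^c$. Then two vectors of weight $t$ lie in the same coset, so the subspace contains a nonzero vector of weight at most $2t$. We use the standard estimate
\[
\log_2\binom nt\ge n\ent(t/n)-\log_2(n+1),
\]
where $\ent(p)=-p\log_2p-(1-p)\log_2(1-p)$. For $t\le n/2$, the quantity $n\ent(t/n)$ increases with both $n$ and $t$. Note also that $\log_2(d+1)<0.006d$ and that $r\le d/2$.

First apply this to $\cC$, with $n=d$, $c=(d+1)/2$ and $t=\lceil0.115d\rceil$. Since $\ent(0.115)>0.514$, there is a nonzero $u\in\cC$ with $|u|\le0.231d$.

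Next apply it to the vectors of $\cC^\perp$ that vanish on the support of $u$. Here $n=d-|u|\ge0.769d$ and $c=d/2$, and we take $t=\lceil0.132d\rceil$. Since $0.769\ent(0.132/0.769)>0.508$, there is a nonzero such vector $v_1$ with $|v_1|\le0.265d$.

The complement $I$ of the two supports has at least $0.504d\ge r+2$ elements. So the vectors of $\cC^\perp$ supported in $I$ form a space of dimension at least $2$. Every vector of $\cC$ has even weight, so the all-ones vector $\mathbf 1$ lies in $\cC^\perp$. Hence this space contains the indicator vector $\mathbf 1_I=\mathbf 1+u+v_1$. Choose $v_2\neq0,\mathbf 1_I$ in it, and put $v_3=\mathbf 1_I+v_2$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:ball}}

We return to the groups $H<G<\SL_d(\Z)$ fixed at the start of the section. By Lemmas \ref{lem:blowup} and \ref{lem:cutoff} it suffices to show that
\begin{equation}\label{eq:goal}
V\lto G\times_H\R^d.
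\end{equation}
The resulting change of the action takes place in a ball, so it does not affect first homology.

For $I\subset\{1,\dots,d\}$ write $V_I=\bigoplus_{i\in I}\R_{\chi_i}$, so that $V_I\setminus0\cong S(V_I)\times\R$. Let
\[
\cC=\{(\chi_1(h),\dots,\chi_d(h)):h\in H\}\subset\F_2^d,\qquad r=\dim\cC\le k.
\]
The restrictions $\chi_i|_H$ span a space $\Lambda$ of dimension $r$. Since $\rho$ vanishes on $H$, Lemma \ref{lem:signs} gives $\cC\subset\cC^\perp$, and hence $2r\le d$. By Lemma \ref{lem:KO}, $V$ is stably parallel as an $H$-manifold.

In each of the two cases below we find a $G$-invariant open subset $Y\times\R^2$ of $V$ such that $Y\times\R^2\lto\R^d$ as $H$-manifolds. Then \eqref{eq:goal} follows from Lemmas \ref{lem:induce} and \ref{lem:formal}(c). All $H$-manifolds obtained from $V$ along the way are stably parallel, by Lemma \ref{lem:formal}(d).

\subsubsection*{Case 1: $d\ge2r+2$}
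Partition $\{1,\dots,d\}$ into sets $I_1,I_2$, each with more than $r$ elements, and put $Y=S(V_{I_1})\times S(V_{I_2})$. By Lemma \ref{lem:sphere}, $Y$ has a section as an $H$-manifold. Restrict from $Y\times\R^2$ to $(Y\times S^1)\times\R$ and apply Proposition \ref{prop:trivial}.

\subsubsection*{Case 2: $2r\ge d-1$}
Here $d<2k+2$, so $d\ge2000$ by \eqref{star}. Take $u,v_1,v_2,v_3$ as in Lemma \ref{lem:code}, with supports $I_0,I_1,I_2,I_3$, and choose $h_0\in H$ mapping to $u$. Then $V$ has the $G$-invariant open subset
\[
P\times U\times\R^3,\qquad P=S(V_{I_1})\times S(V_{I_2})\times S(V_{I_3}),\quad U=V_{I_0},
\]
and we take $Y=P\times U\times\R$. From now on we consider only the action of $H$. Since $u$ and the $v_j$ lie in $\cC^\perp$, we have $\sum_{i\in I_j}\chi_i|_H=0$ for $0\le j\le3$. With Lemma \ref{lem:sphere}, this gives the following two properties.
\begin{enumerate}
\item $P$ is a Nash $H$-manifold with a section, and its characters lie in $\Lambda$ and vanish on $h_0$.
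\item $U$ is a nonzero sum of lines whose characters lie in $\Lambda$, take the value $1$ on $h_0$, and add up to $0$.
\end{enumerate}
By (2), $\dim U$ is even. If $\dim U\ge4$, choose three of its lines $\R_x,\R_y,\R_z$ and apply Lemma \ref{lem:exchange} to them together with the factor $\R^3$. Put $W=\R_{x+y}\oplus\R_{x+z}\oplus\R_{y+z}$, and restrict from $W$ to $S(W)\times\R$. We obtain
\[
P\times U\times\R^3\lto P'\times U'\times\R^3,
\]
where $P'=P\times S(W)$ and $U'$ is $U$ with the three lines replaced by $\R_{x+y+z}$. The characters of $W$ vanish on $h_0$ and add up to $0$. So (1) and (2) hold for $P'$ and $U'$.

Repeat this until $\dim U=2$. Then $U=\R_\chi\oplus\R_\chi$ by (2), and a twist by rotations of $U$ makes the action on $U$ trivial. We are left with $P\times\R^5$, which contains $N\times\R$ for $N=P\times S^4$. By (1), $N$ has a section. Its rank is at most $r-1$, because evaluation at $h_0$ is nonzero on $\Lambda$. Since $d-1\ge2(r-1)+1$, Proposition \ref{prop:trivial} applies. \qed

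\begin{rmk}\label{rmk:star}
Condition \eqref{star} was used only in Case 2, that is, when $r=\lfloor d/2\rfloor$. This case cannot occur if some element of $G$ has a nonreal eigenvalue, because then at least two of the $\chi_i$ vanish and $2r\le d-2$. For such groups, \eqref{star} may be omitted from Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}.
\end{rmk}

\section{Nielsen realization and Anosov actions (Proofs of Theorems \ref{thm:A}, \ref{thm:C} and Corollary \ref{cor:D})}\label{sec:deduce}

\subsection*{Proof of Theorem \ref{thm:A}}
Clearly (i) implies (ii). The case $m=0$ of Theorem \ref{thm:B}(i) shows that (iii) implies (i). Suppose that (ii) holds and that $\rho(A,B)=1$ for some $A,B\in G$. Then $A$ and $B$ lift to diffeomorphisms that commute up to isotopy. These define a smooth $T^d\#\Sigma$-bundle over $S^1\vee S^1$, and the isotopy extends it over $T^2$. The monodromy has rotation rank $1$, so Proposition \ref{prop:Ceta} gives $\eta\cdot\Sigma=0$. This contradicts the hypothesis. \qed

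\subsection*{Proof of Theorem \ref{thm:C}}
If $m(G)\le1$, then $G$ is realizable by Theorem \ref{thm:B}(i). If $m(G)\ge2$ and $G$ is realizable, then $\Sigma$ extends over $S^d\wedge C\eta\wedge C\eta$ by Theorem \ref{thm:B}(ii). Lemma \ref{lem:nu} excludes this. \qed

\medskip
For each $n\ge6$, \cite[\S4]{BT} constructs a group $G_n\cong\Z^2$ in $\SL_n(\Z)$, generated by hyperbolic matrices of rotation index $1$. It is block diagonal, with blocks given by rank-two groups of units in totally real fields of degrees $3$ and $n-3$. In particular, its action on $T^n$ has no rank-one factor. These groups also let us settle the point raised in Remark \ref{rmk:BKKT}.

\begin{cor}\label{cor:mod}
The homomorphism $\Mod(T^d\#\Sigma)\to\SL_d(\Z)$ splits if and only if $\eta\cdot\Sigma=0$.
\end{cor}

\begin{proof}
If $\eta\cdot\Sigma\ne0$, then $G_d$ does not lift, by Theorem \ref{thm:A}.

The converse is due to \cite{BKKT}, and we recall why it holds. Let $\widetilde{\SL}_d(\Z)$ be the preimage of $\SL_d(\Z)$ in the universal cover of $\SL_d(\R)$. An element of this group is a matrix together with a homotopy class of paths to the identity. Using the path, we isotope the linear map of $T^d$ to be the identity on a disc about the origin. Forming the connected sum with $\Sigma$ in this disc gives a homomorphism $\widetilde{\SL}_d(\Z)\to\Mod(T^d\#\Sigma)$ over $\SL_d(\Z)$. It sends the generator of $\pi_1\SL_d(\R)$ to the twist along the connecting sphere. This twist can be supported in the punctured sphere $\Sigma^\circ$. By results of Kreck and Levine it represents $\eta\cdot\Sigma$ in $\pi_0\Diff_\partial(\Sigma^\circ)\cong\Theta_{d+1}$; see \cite[\S1.3.2]{BKKT}. So the homomorphism descends to $\SL_d(\Z)$ when $\eta\cdot\Sigma=0$.
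\end{proof}

This agrees with what one expects from group cohomology. The group $\SL_d(\Z)$ is perfect with $H_2=\Z/2$, so $H^2(\SL_d(\Z);\Theta_{d+1})=\Hom(\Z/2,\Theta_{d+1})$. Pushing out $\widetilde{\SL}_d(\Z)$ along a nonzero map $\Z/2\to\Theta_{d+1}$ therefore gives a nonsplit extension, whether or not the image is divisible by $2$.

\subsection*{Proof of Corollary \ref{cor:D}}
The first statement is Theorem \ref{thm:A} applied to $G_d$. For the second, let $G=G_6\times G_{d-6}\cong\Z^4$ act on $T^6\times T^{d-6}$. This action is Anosov and has no rank-one factor. The form $\rho$ on $G/2G$ is the orthogonal sum of two nondegenerate planes, so $m(G)=2$. A subgroup of rank at most $3$ has rotation rank at most $1$. By Theorem \ref{thm:C}, all such subgroups are realizable and $G$ is not. Finally, $\eta\cdot\Sigma=0$ because $\Sigma$ is divisible by $2$, so $G$ lifts to $\Mod(T^d\#\Sigma)$ by Corollary \ref{cor:mod}. \qed

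\end{document}
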